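\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Stable embeddedness and $NIP$, without forking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
Pillay proved that a $1$-stably embedded predicate with $NIP$, whose induced structure has finite thorn rank, is stably embedded. His argument depends on the theory of strict nonforking in $NIP$ theories. We give a short proof using only compactness, automorphisms and one rank computation. It also yields the version of the theorem in which the induced structure is just assumed to be rosy.
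\end{abstract}

\section{Introduction and preliminaries}

A definable set is stably embedded when parameters from outside it are never needed to define relations on it. This concerns relations of every arity, whereas what one usually has in hand is information about sets in one variable. Hasson and Onshuus \cite{HO} showed that one variable is enough for $o$-minimal sets. Pillay extended their result to $NIP$ sets of finite rank \cite{P1} and, in the journal version \cite{P2}, to rosy $NIP$ sets. The purpose of this note is to give an elementary proof of Pillay's theorem.

Throughout, $T$ is a complete $L$-theory, $N$ is a monster model of $T$, and $P$ is a $\emptyset$-definable set in $N$. ``Definable'' means definable in $N^{eq}$ with parameters. We write $\cP$ for the set $P$ equipped with all the relations on it that are $\emptyset$-definable in $N$. We regard $\cP^{eq}$ as part of $N^{eq}$, so that $\cP^{eq}\subseteq\dcl(P)$. For elements and subsets of $\cP^{eq}$, equality of types and algebraicity have the same meaning in the two structures. The following terminology is that of \cite{P1}.

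\begin{Definition}
(i) A definable relation on sorts of $\cP^{eq}$ is \emph{coded in $P$} if it has a definition with parameters from $P$. A function is coded in $P$ if its graph is.
\newline
(ii) $P$ is \emph{$1$-stably embedded} if all definable subsets of $P$ are coded in $P$. It is \emph{stably embedded} if the same holds for the definable subsets of $P^n$, for every $n$.
\newline
(iii) $P$ has \emph{$NIP$ in $T$} if no formula $\phi(\bar x,y)$ shatters an infinite set of tuples from $P$. Here $\phi$ shatters $I$ if every subset of $I$ has the form $\{\bar a\in I: N\models\phi(\bar a,e)\}$ for some $e\in N^{eq}$.
\end{Definition}

By compactness, (iii) gives for each $\phi$ a finite bound on the size of the sets of tuples from $P$ that it shatters. The same is then true for tuples from $\cP^{eq}$, as one sees by replacing imaginaries with representatives.

A theory has \emph{finite rank} if it is rosy and $U$-thorn-rank is bounded by an integer on each imaginary sort. An axiomatic formulation is given in \cite[Definition 1.3]{P1}. We need only the following basic properties of the rank (see \cite{O}).

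\begin{Fact}\label{rank}
In a theory of finite rank there are nonnegative integers $\rk(a/B)$, defined for finite tuples $a$ and finite sets $B$ of imaginaries and depending only on $\tp(a,B)$, such that
\newline
(i) $\rk(ab/B)=\rk(ba/B)=\rk(a/B)+\rk(b/Ba)$;
\newline
(ii) $\rk(a/B)=0$ exactly when $a\in\acl(B)$;
\newline
(iii) $\rk(a/C)\leq\rk(a/B)$ whenever $B\subseteq C$.
\end{Fact}

Monotonicity (iii) is left tacit in the axioms of \cite{P1}, and is used there in the proof of Lemma 3.2. Here is the result to be proved, which is Theorem 1.4 of that paper.

\begin{Theorem}[Pillay]\label{main}
If $P$ is $1$-stably embedded and has $NIP$ in $T$, and $Th(\cP)$ has finite rank, then $P$ is stably embedded.
\end{Theorem}

Our proof works for rosy $Th(\cP)$ as well; see Remark \ref{rosy}. Examples in \cite{P1} show that neither $NIP$ nor the hypothesis on $Th(\cP)$ can simply be dropped.

We keep two ingredients of Pillay's proof. One is the reduction to a definable function $f$ from $P$ to a sort of $\cP^{eq}$. The other, which he adapted from \cite{HO}, is the use of an independent sequence on the graph of $f$ to show that $f(x)$ is algebraic over $x$ and parameters from $P$. The main difficulty is to pass from ``algebraic'' to ``definable''. In \cite{P1} this is first done on the types which do not fork over a model. A global section of a finite cover is then assembled along a strict Morley sequence, and used to lower the degree of the cover. That argument needs Shelah's strict nonforking \cite{Sh} and three results of Chernikov and Kaplan \cite{CK}: over models, forking equals dividing, strict nonforking extensions exist, and their Morley sequences witness dividing. Chernikov and Simon \cite{CS} follow Pillay's proof, forking included, in their variant for uniformly $1$-stably embedded models. A related passage from algebraic to definable closure under $NIP$, for a chain condition on sets already known to be stably embedded, occurs in \cite[Proposition 3.4]{SV}.

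What is new here is the proof of Lemma \ref{dcl}, which replaces all of this. We work at one type at a time, so the finite cover can be taken to isolate the type of $f(x)$. By $1$-stable embeddedness, all conjugates of $f$ over a suitable finite set are sections of this cover above one and the same set. Their values can therefore be prescribed one fibre after another, and $NIP$ forces the fibres to be singletons.

\section{Independence}

Fix an $|N|^+$-saturated elementary extension $N^*$ of $N$, and let $\cP^*$ be the corresponding extension of $\cP$. The letter $P$ continues to denote the set in $N$. Thus $\acl(Pa)$ and $\dcl(Pa)$, for $a$ in $N^*$, allow as parameters only $a$ and the points of $P$ in $N$. The next lemma is our only use of rank.

\begin{Lemma}\label{ind}
Assume that $Th(\cP)$ has finite rank. Let $a,b\in(\cP^*)^{eq}$ with $b\notin\acl(Pa)$, let $e$ be a finite tuple from $N$, and let $n<\omega$. Then $\tp(ab/e)$ has realizations $c_i=(a_i,b_i)$ in $\cP^{eq}$, for $i<n$, such that
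\[ b_i\notin\acl\big(a_i,(c_j)_{j\neq i}\big)\quad\text{for all } i<n. \]
\end{Lemma}

\begin{proof}
Put $c=(a,b)$, and take a finite $A\subseteq\cP^{eq}$ for which $r=\rk(c/A)$ is least. By saturation of $N$, choose $c_i=(a_i,b_i)$ in $\cP^{eq}$ realizing $\tp(c/eAc_0\dots c_{i-1})$, for $i=0,\dots,n-1$ in turn. By the choice of $A$,
\[ \rk(c_i/Ac_0\dots c_{i-1})=\rk(c_i/A)=r, \]
so $\rk(c_0\dots c_{n-1}/A)=nr$. Also $\rk(a_i/A)<r$, because $b_i\notin\acl(Aa_i)$. Fact \ref{rank}(i) and (iii) now give
\[ \rk\big(a_i,(c_j)_{j\neq i}/A\big)\leq\rk(a_i/A)+(n-1)r<nr. \]
So $b_i$ has positive rank over $A,a_i,(c_j)_{j\neq i}$, and is not algebraic over this set.
\end{proof}

The following remark is needed only to recover the statement in \cite{P2}.

\begin{Remark}\label{rosy}
Lemma \ref{ind}, and with it Theorem \ref{main}, holds whenever $Th(\cP)$ is rosy.
\end{Remark}

\begin{proof}
We use the standard properties of thorn-independence in a rosy theory \cite{O,A}. It is invariant, symmetric, monotone (also in the base) and transitive. A finite tuple is independent from any set over a subset of size at most $|T|$. Finally, if $b$ is independent from $C$ over $B$ and $b\in\acl(BC)$, then $b\in\acl(B)$.

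Take $A\subseteq\cP^{eq}$ of size at most $|T|$ such that $c$ is independent from $\cP^{eq}$ over $A$, and choose the $c_i$ as before. Each $c_i$ is independent over $A$ from its predecessors, hence, by symmetry and transitivity, from $(c_j)_{j\neq i}$. So $b_i$ is independent from $(c_j)_{j\neq i}$ over $Aa_i$. Since $b_i\notin\acl(Aa_i)$, the conclusion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now assume the hypotheses of Theorem \ref{main}. As in \cite{P1}, the theorem will follow from a statement about functions of one variable.

\begin{Proposition}\label{functions}
Every definable function $f:D\to Z$, where $D\subseteq P$ and $Z$ is a sort of $\cP^{eq}$, is coded in $P$.
\end{Proposition}

Fix such an $f$, and let $\gamma(x,z,e)$ define its graph, where $\gamma$ has no further parameters. A \emph{conjugate} of $f$ is a function $\sigma(f)=\sigma\circ f\circ\sigma^{-1}$, where $\sigma$ is an automorphism of $N$. It is an \emph{$A$-conjugate} if $\sigma$ can be taken to fix $A$ pointwise. The graph of $\sigma(f)$ is defined by $\gamma(x,z,\sigma(e))$. So $NIP$, applied to $\gamma(x,z;y)$, gives an $n<\omega$ with the following property.

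\begin{itemize}
\item[$(*)$] There are no $a_0,\dots,a_{n-1}\in D$ such that, for every $S\subseteq\{0,\dots,n-1\}$, some conjugate $h$ of $f$ is defined at all the $a_i$ and satisfies
\[ h(a_i)=f(a_i)\iff i\in S. \]
\end{itemize}

In the next two lemmas, $a$ is an arbitrary element of $D(N^*)$, and $b=f(a)$ is computed in $N^*$.

\begin{Lemma}\label{acl}
$b\in\acl(Pa)$.
\end{Lemma}

\begin{proof}
If not, take $(a_i,b_i)_{i<n}$ as in Lemma \ref{ind}. These pairs realize $\tp(ab/e)$, so $a_i\in D$ and $b_i=f(a_i)$. For each $i$ there is an automorphism $\sigma_i$ of $N$ which moves $b_i$, while fixing all the $a_j$ and all the $b_j$ with $j\neq i$.

Given $S$, let $\sigma$ be the product, in any order, of the $\sigma_i$ with $i\notin S$. It fixes every $a_i$, and fixes $b_i$ for $i\in S$. For $i\notin S$ exactly one factor lies outside the stabilizer of $b_i$, so $\sigma$ moves $b_i$. As $\sigma(f)(a_i)=\sigma(b_i)$, this contradicts $(*)$.
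\end{proof}

\begin{Lemma}\label{dcl}
$b\in\dcl(Pa)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{acl} there is a formula $R(x,z)$ over $P$, with $z$ of sort $Z$, such that $R(a,z)$ isolates $\tp(b/Pa)$ and has a finite number $k$ of solutions. Suppose that $k\geq2$. The set
\[ E=\{x\in D: N\models R(x,f(x))\} \]
is coded in $P$, by $1$-stable embeddedness. Choose a finite $A\subseteq P$ over which both $R$ and $E$ are defined. Automorphisms over $A$ preserve $R$ and $E$, so
\begin{itemize}
\item[$(**)$] every $A$-conjugate $h$ of $f$ is defined on $E$, and $R(x,h(x))$ holds for all $x\in E$.
\end{itemize}

For $i=0,\dots,n-1$ in turn, choose $a_i\in P$ realizing $\tp(a/B_i)$, where
\[ B_i=A\cup\bigcup_{j<i}\big(\{a_j\}\cup F_j\big),\qquad F_j=\{z\in Z:N\models R(a_j,z)\}. \]
Now $a\in E(N^*)$, and $R(a,z)$ has exactly $k$ solutions, which all have the same type over $B_ia$ because $B_i\subseteq\dcl(P)$. These facts are expressed by formulas in $\tp(a/B_i)$. Hence $a_i\in E$, and $F_i$ consists of $k$ elements, all of the same type over $B_ia_i$. In particular the sets $B_i$ remain finite, so the choices are possible. Note also that $f(a_i)\in F_i$.

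Given $S$, use $k\geq2$ to pick $d_i\in F_i$ with $d_i=f(a_i)$ if and only if $i\in S$. We construct $A$-conjugates $h_0,\dots,h_n$ of $f$ such that
\[ h_i(a_j)=d_j\quad\text{for all } j<i. \]
Start with $h_0=f$, and suppose that $h_i$ has been found, with $i<n$. By $(**)$ we have $h_i(a_i)\in F_i$. So some automorphism $\sigma$ of $N$ fixes $B_ia_i$ pointwise and sends $h_i(a_i)$ to $d_i$. Put $h_{i+1}=\sigma(h_i)$. This is an $A$-conjugate of $f$ with $h_{i+1}(a_i)=d_i$. For $j<i$ we still have $h_{i+1}(a_j)=d_j$, since $a_j,d_j\in B_i$.

Thus $h_n(a_i)=f(a_i)$ if and only if $i\in S$. As $S$ was arbitrary, this contradicts $(*)$. So $k=1$.
\end{proof}

Observe that the automorphism used at stage $i$ may move the later points $a_j$, and may change the later values of the function. This does no harm: by $(**)$ the value at $a_j$ stays in $F_j$, and is corrected when its turn comes. That is why no invariance or nonforking condition on $\tp(a/P)$ is required.

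\begin{proof}[Proof of Proposition \ref{functions}]
By Lemma \ref{dcl}, for each $a\in D(N^*)$ there is a partial function $g$, definable over $P$, with $g(a)=f(a)$. By saturation of $N^*$, finitely many such functions $g_1,\dots,g_m$ suffice for all $a$. So the sets $D_j=\{x\in D:g_j(x)=f(x)\}$ cover $D$. Each is coded in $P$, by $1$-stable embeddedness. Hence so is $f$, which is the union of the restrictions $g_j|D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose inductively that all definable subsets of $P^\ell$ are coded in $P$, the case $\ell=1$ being a hypothesis. Let $X\subseteq P\times P^\ell$ be definable, with fibres $X_a\subseteq P^\ell$ for $a\in P$.

Consider an $L$-formula $\psi(\bar y,\bar u)$, with $|\bar y|=\ell$ and all variables ranging over $P$. Let $D_\psi$ be the set of $a\in P$ such that $\psi(\bar y,\bar u)$ defines $X_a$ for some $\bar u$ from $P$. Identifying tuples $\bar u$ for which $\psi(\bar y,\bar u)$ defines the same set gives a sort $Z_\psi$ of $\cP^{eq}$, with quotient map $\pi$. Let $f_\psi:D_\psi\to Z_\psi$ be the definable function sending $a$ to the class of the tuples that define $X_a$. By Proposition \ref{functions} it is coded in $P$. Therefore $X\cap(D_\psi\times P^\ell)$ is coded in $P$, being defined by
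\[ \exists\bar u\,\big(f_\psi(x)=\pi(\bar u)\wedge\psi(\bar y,\bar u)\big). \]
By the induction hypothesis the sets $D_\psi$ cover $P$. They are all defined over the parameters of $X$, so by saturation finitely many of them cover $P$. Thus $X$ is a finite union of sets coded in $P$, and is itself coded in $P$.
\end{proof}

\end{document}
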